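\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\mA}{\mathscr{A}}
\newcommand{\mJ}{\mathscr{J}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bd}{{\ast\ast}}
\newcommand{\dia}{\mathbin{\diamondsuit}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mg}{\mathrm{m}_G}
\newcommand{\norm}[1]{\Vert #1\Vert}

\begin{document}

\title[Riesz sets and nonreflexive Arens regular ideals]{An elementary construction of Riesz sets and of nonreflexive Arens regular ideals in Fourier and group algebras}
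\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a discrete group and let $A_E(\Gamma)$ be the ideal of its Fourier algebra formed by the functions supported on $E$. Esmailvandi, Filali and Galindo found, in a class of possibly noncommutative groups, Riesz sets $E$ for which $A_E(\Gamma)$ is not reflexive. They also proved that each infinite Abelian group has a Rosenthal subset which fails to be $\Lambda(p)$ for all $p>0$.

We give a short proof of these results. One construction, based on the pigeonhole principle and on powers of an average of characters, works in all infinite Abelian groups. An argument with centralizers reduces the noncommutative theorem to that case and shows that its topological hypothesis can be dropped. Shortened proofs of the same authors' criteria for Arens regularity and strong Arens irregularity of ideals are included.
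\end{abstract}
\maketitle

\section{Introduction}

The product of a Banach algebra has two canonical extensions to the bidual, introduced by Arens \cite{arens}, and the algebra is called Arens regular when they agree. The group algebra $L^1(G)$ of an infinite compact Abelian group is not Arens regular, but \"Ulger \cite{ulger} showed that its ideal $L^1_E(G)$ is so whenever $E$ is a Riesz set. As reflexive algebras are trivially regular, one wants Riesz sets which are large enough for this ideal not to be reflexive.

Sets that are thin in one sense and large in another have a long history. Rosenthal \cite{rosenthal} found subsets of $\Z$ with $L^\infty_E(\T)=C_E(\T)$ containing arbitrarily long arithmetic progressions. Blei \cite{blei} obtained that equality for sets accumulating at a single point of a group compactification. Progressions, and more generally parallelepipeds, are obstructions to the $\Lambda(p)$ property, by results of Rudin \cite{rudin}, Fournier and Pigno \cite{FP} and Hare \cite{hare}.

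Esmailvandi, Filali and Galindo \cite{EFG} carried these ideas over to Fourier algebras. Their main existence theorem \cite[Theorem 8.13]{EFG} concerns a discrete group $\Gamma$ with a countable subset $A$ satisfying two conditions:
\begin{itemize}
\item[(a)] some injective homomorphism $\alpha$ with dense range, from $\langle A\rangle$ into a metrizable locally compact group, makes $\alpha(A)$ a relatively compact set whose unique limit point lies outside $\alpha(A)$;
\item[(b)] $\langle A\rangle$ has finitely many elements of each finite order.
\end{itemize}
The conclusion is that \emph{$\Gamma$ has a Riesz subset $E$ with $A_E(\Gamma)$ nonreflexive}. Its companion \cite[Corollary 8.15]{EFG} says that \emph{every infinite Abelian group has a Rosenthal subset which is $\Lambda(p)$ for no $p>0$}.

The proofs in \cite{EFG} are the only ones we know of in this generality. The first uses the Lebesgue decomposition of $B(\Gamma)$, local units of norm close to $1$ in Fourier algebras, estimates for Dirichlet kernels and a weak compactness criterion for preduals of von Neumann algebras. The second adds a division into cases according to the structure of the group, two results of Blei and Hare's theorem on parallelepipeds.

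The purpose of this paper is to prove both results without those tools. We keep the plan, due to Blei and followed in \cite{EFG}, of joining finite blocks of characters that approach the identity. The simplification comes from three observations: (1) if the approach is summable, the translation differences of a measure with spectrum in $E$ are continuous, and the Riesz and Rosenthal properties follow quickly; (2) a high power of the average of \emph{any} $n$ characters is concentrated on a set of measure at most $4/n$, so the orders of the characters and the relations among them are irrelevant; (3) an infinite group satisfying (b) has an infinite Abelian subgroup, so no noncommutative analysis is required. Of condition (a) we use only that $A$ is infinite.

The whole proof is in Sections \ref{sec:criterion} and \ref{sec:construction}, and the results are Theorems \ref{abelian} and \ref{main}. Section \ref{sec:arens}, which is independent of them, treats the abstract criteria of \cite{EFG}. The gain there is more modest: the ideas are those of \cite{EFG}, but the calculations reduce to two identities. The last section applies the construction to Arens regular ideals.

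\section{Notation}

The letter $G$ always denotes a compact Abelian group, written additively, with normalized Haar measure $\mg$. Its dual $\widehat G$ is written multiplicatively. For $\mu\in M(G)$ we put $\widehat\mu(\gamma)=\int\overline\gamma\,d\mu$. If $\mathcal X$ is a space of functions or measures on $G$ and $E\subseteq\widehat G$, then $\mathcal X_E$ consists of those members of $\mathcal X$ whose transform vanishes off $E$.

Translations are given by $\tau_xf(t)=f(t+x)$ and $\tau_x\mu(B)=\mu(B+x)$, so that
\begin{equation}\label{transl}
(\tau_x\mu-\mu)^{\wedge}(\gamma)=(\gamma(x)-1)\widehat\mu(\gamma).
\end{equation}
In particular, a measure invariant under a dense subgroup of $G$ has $\widehat\mu(\gamma)=0$ for all $\gamma\ne1$, and is a multiple of $\mg$.

\begin{definition}
A set $E\subseteq\widehat G$ is a \emph{Riesz set} if $M_E(G)=L^1_E(G)$, and a \emph{Rosenthal set} if $L^\infty_E(G)=C_E(G)$. It is a \emph{$\Lambda(p)$-set}, $0<p<\infty$, if there are $0<q<p$ and $C>0$ with $\norm{f}_p\le C\norm{f}_q$ for all $f$ in the linear span of $E$.
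\end{definition}

Now let $\Gamma$ be any discrete group, with Fourier algebra $A(\Gamma)$ and Fourier--Stieltjes algebra $B(\Gamma)$. Here the subscript $E\subseteq\Gamma$ selects the functions that vanish off $E$, and $E$ is a \emph{Riesz set} if $B_E(\Gamma)=A_E(\Gamma)$. The $\Lambda(p)$ property is defined as above, on the span of the left translation operators $\lambda(\gamma)$, $\gamma\in E$, of $\ell^2(\Gamma)$, with $\norm{T}_p^p=\langle|T|^p\delta_1,\delta_1\rangle$.

We need only the most basic facts on these algebras. If $\Gamma=\widehat G$, the Fourier--Stieltjes transform identifies $L^1(G)$ with $A(\Gamma)$ and $M(G)$ with $B(\Gamma)$. If $H$ is a subgroup of an arbitrary $\Gamma$, restriction maps $B(\Gamma)$ into $B(H)$, and extension by zero embeds $A(H)$ isometrically in $A(\Gamma)$, see \cite[Proposition 2.4.1]{KL}.

\section{A criterion for Riesz and Rosenthal sets}\label{sec:criterion}

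Our first lemma is a version of the Gottschalk--Hedlund theorem on bounded cocycles \cite[Theorem 14.11]{GH}. We include the well-known semicontinuity argument.

\begin{lemma}\label{GH}
Let $D$ be a dense subgroup of $G$ and $f\in L^\infty(G)$. Suppose that, for each $x\in D$, the difference $\tau_xf-f$ agrees a.e.\ with a continuous function $g_x$. Then $f$ agrees a.e.\ with a continuous function.
\end{lemma}

\begin{proof}
We may take $f$ real. The relations $|g_x|\le2\norm{f}_\infty$ and $g_{x+y}=\tau_yg_x+g_y$ hold a.e., hence everywhere. So $h_+=\sup_{x\in D}g_x$ and $h_-=\inf_{x\in D}g_x$ are bounded, respectively lower and upper semicontinuous, and
\begin{equation}\label{cob}
h_\pm=\tau_yh_\pm+g_y\qquad(y\in D).
\end{equation}
Each set $\{h_+-h_-\le c\}$ is thus closed and $D$-invariant, so it is empty or all of $G$. Therefore $h_+-h_-$ is constant, which makes $h_+$ continuous. By \eqref{cob}, $f+h_+$ is a $D$-invariant element of $L^\infty(G)$, and so it is constant a.e.
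\end{proof}

For $E\subseteq\widehat G$ put
\[
D(E)=\Big\{x\in G\colon\sum_{\gamma\in E}|1-\gamma(x)|<\infty\Big\}.
\]
This is a subgroup of $G$, because for $z,w\in\T$ one has $|1-\overline z|=|1-z|$ and
\begin{equation}\label{triangle}
|1-zw|\le|1-z|+|1-w|.
\end{equation}

\begin{proposition}\label{criterion}
If $D(E)$ is dense in $G$, then $E$ is a Riesz set and a Rosenthal set.
\end{proposition}

\begin{proof}
Let $\mu\in M_E(G)$ and $x\in D(E)$. By \eqref{transl}, $\tau_x\mu-\mu$ has summable Fourier coefficients, so it has a continuous density. Lemma \ref{GH} now shows that $E$ is a Rosenthal set. Taking singular parts, we also get $\tau_x\mu_s=\mu_s$ for all $x\in D(E)$. The singular measure $\mu_s$ is then a multiple of $\mg$, and must be $0$.
\end{proof}

\section{Riesz sets that are not $\Lambda(p)$}\label{sec:construction}

\subsection{Abelian groups}

For each $n\ge1$, let $X_n\subseteq\widehat G$ be a set of $n$ characters, and let $F_n$ be the set of all products of $n^2$ elements of $X_n$, repetitions being allowed. Each character appears in such a product with an exponent between $0$ and $n^2$, so
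\[
|F_n|\le N_n:=(n^2+1)^n.
\]

\begin{lemma}\label{large}
For every choice of the sets $X_n$, the set $E=\bigcup_nF_n$ is not $\Lambda(p)$ for any $p>0$, and $L^1_E(G)$ is not reflexive.
\end{lemma}

\begin{proof}
Define
\[
s_n=\frac1n\sum_{\chi\in X_n}\chi,\qquad f_n=(s_n)^{n^2},\qquad U_n=\{t\in G\colon|s_n(t)|>1/2\}.
\]
Since $\norm{s_n}_2^2=1/n$, Chebyshev's inequality gives $\mg(U_n)\le4/n$.

The Fourier coefficients of $f_n$ are supported on $F_n$, are nonnegative and add up to $1$. One of them is at least $1/N_n$, whence $\norm{f_n}_1\ge1/N_n$. It follows that $\norm{f_n}_q^q\ge N_n^{-1-q}$ for every $q>0$: use $|f_n|\le1$ when $q\le1$, and $\norm{f_n}_q\ge\norm{f_n}_1$ when $q\ge1$. Outside $U_n$ we have $|f_n|\le2^{-n^2}$. Hence, for each fixed $q>0$,
\begin{equation}\label{conc}
\frac{1}{\norm{f_n}_q^q}\int_{U_n}|f_n|^q\,d\mg\ \ge\ 1-(n^2+1)^{n(1+q)}\,2^{-qn^2}\ \longrightarrow\ 1.
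\end{equation}

If $q<p$, H\"older's inequality bounds the left-hand side by
\[
(4/n)^{1-q/p}\big(\norm{f_n}_p/\norm{f_n}_q\big)^q.
\]
So $\norm{f_n}_p/\norm{f_n}_q\to\infty$, and $E$ is not $\Lambda(p)$.

With $q=1$, \eqref{conc} shows that the unit vectors $f_n/\norm{f_n}_1$ of $L^1_E(G)$ are not uniformly integrable. Weakly compact subsets of $L^1(G)$ are uniformly integrable (the Dunford--Pettis theorem, \cite[Theorem III.C.12]{woj}), so $L^1_E(G)$ is not reflexive.
\end{proof}

It remains to choose the sets $X_n$ close enough to the identity.

\begin{theorem}\label{abelian}
Every infinite discrete Abelian group $\Gamma=\widehat G$ has a subset $E$ which is both Riesz and Rosenthal, is not $\Lambda(p)$ for any $p>0$, and is such that $L^1_E(G)$ is not reflexive.
\end{theorem}

\begin{proof}
Fix a countably infinite subgroup $H$ of $\Gamma$ and a sequence $(x_k)$ in $G$ such that no $\gamma\in H\setminus\{1\}$ equals $1$ at every $x_k$.

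Given $n$, cut $\T^n$ into finitely many pieces of diameter at most $1/(n^4N_n)$ in the maximum metric. As $H$ is infinite, the map $\gamma\mapsto(\gamma(x_1),\dots,\gamma(x_n))$ sends $n$ distinct elements $\gamma_1,\dots,\gamma_n$ of $H$ into the same piece. Take $X_n=\{\gamma_j\gamma_1^{-1}\colon1\le j\le n\}$, and let $E=\bigcup_nF_n\subseteq H$ as above. By \eqref{triangle},
\[
\sum_{\gamma\in F_n}|1-\gamma(x_k)|\le N_n\cdot n^2\cdot\frac1{n^4N_n}=\frac1{n^2}\qquad(n\ge k).
\]
Thus $D(E)$ contains every $x_k$. It also contains the annihilator $H^\perp$. A character that is trivial on $D(E)$ therefore lies in $H^{\perp\perp}=H$ and then equals $1$. So $D(E)$ is dense, and Proposition \ref{criterion} and Lemma \ref{large} both apply.
\end{proof}

\subsection{General discrete groups}

The next lemma is proved by an argument familiar from the theory of groups with finite conjugacy classes.

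\begin{lemma}\label{subgroup}
An infinite group $\Delta$ with finitely many elements of each finite order has an infinite Abelian subgroup.
\end{lemma}

\begin{proof}
Let $H$ be a maximal Abelian subgroup of $\Delta$, and suppose it is finite. Conjugate elements have the same order, so each $h\in H$ has finitely many conjugates, and its centralizer $C(h)$ has finite index. By maximality, $H=\bigcap_{h\in H}C(h)$. Then $H$ has finite index as well, and $\Delta$ is finite, a contradiction.
\end{proof}

\begin{theorem}\label{main}
Let $\Gamma$ be a discrete group with an infinite subgroup $\Delta$ that either is Abelian or has finitely many elements of each finite order. Then there is $E\subseteq\Delta$ such that $E$ is a Riesz set of $\Gamma$, the ideal $A_E(\Gamma)$ is not reflexive, and $E$ is not $\Lambda(p)$ for any $p>0$.
\end{theorem}

\begin{proof}
In either case $\Delta$ has an infinite Abelian subgroup $H=\widehat G$. Take $E\subseteq H$ as in Theorem \ref{abelian}. Every $\phi\in B_E(\Gamma)$ is the extension by zero of $\phi|_H\in B_E(H)=A_E(H)$. Hence
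\begin{equation}\label{transfer}
B_E(\Gamma)=A_E(\Gamma)\cong A_E(H)\cong L^1_E(G),
\end{equation}
with isometric algebra isomorphisms. This gives the first two assertions.

For the last, let $T=\sum c_\gamma\lambda(\gamma)$ and $f=\sum c_\gamma\gamma$ be finite sums over $E$. Expanding the powers shows that $\langle(T^*T)^k\delta_1,\delta_1\rangle=\int|f|^{2k}\,d\mg$ for all integers $k\ge0$. Approximating $t^{p/2}$ uniformly by polynomials, we obtain $\norm{T}_p=\norm{f}_p$ for every $p>0$.
\end{proof}

A set $A$ satisfying condition (a) of the Introduction is infinite, since $\alpha(A)$ has a limit point. So \cite[Theorem 8.13]{EFG} follows on taking $\Delta=\langle A\rangle$.

\section{Arens regularity and strong Arens irregularity}\label{sec:arens}

In this section $\mA$ is a Banach algebra which has a bounded approximate identity and is an ideal in $\mA^\bd$, and $\mJ$ is a closed ideal of $\mA$. We write $mn$ and $m\dia n$ for the two Arens products. Both are associative, the first is weak$^*$-continuous in $m$, the second is weak$^*$-continuous in $n$, and they agree when a factor is in $\mA$. The associated actions on functionals satisfy
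\begin{equation}\label{dual}
\langle m,n\cdot\varphi\rangle=\langle mn,\varphi\rangle,\qquad\langle n,\varphi\cdot m\rangle=\langle m\dia n,\varphi\rangle.
\end{equation}
We identify $\mJ^\bd$ with the weak$^*$-closure of $\mJ$, which is an ideal of $\mA^\bd$ for both products. The centre $\cZ_1(\mJ^\bd)$ consists of the $m\in\mJ^\bd$ with $mn=m\dia n$ for all $n\in\mJ^\bd$, and $\cZ_2(\mJ^\bd)$ of those with $nm=n\dia m$ for all $n\in\mJ^\bd$. When both equal $\mJ$, the ideal is \emph{strongly Arens irregular}.

The first identity we need is that of \cite[Lemma 5.1]{EFG}:
\begin{equation}\label{mixed}
(m\dia p)n=m\dia(pn)\qquad(m,n,p\in\mA^\bd).
\end{equation}
For $p\in\mA$ it is the associativity of the first product, because $pn\in\mA$. Both sides are weak$^*$-continuous in $p$, so it holds in general. Taking for $p$ a weak$^*$-cluster point $e$ of the approximate identity yields the second identity,
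\begin{equation}\label{defect}
mn-m\dia n=(m-m\dia e)n-m\dia(n-en).
\end{equation}

For our algebras, the space of weakly almost periodic functionals is $WAP(\mA)=\mA^*\cdot\mA=\mA\cdot\mA^*$, see \cite[Theorem 1.5]{BLP}. Let $W\subseteq\mJ^*$ be the space of their restrictions to $\mJ$. Its annihilator is then
\[
W^\perp=\{r\in\mJ^\bd\colon\mA r=\{0\}\}=\{r\in\mJ^\bd\colon r\mA=\{0\}\}.
\]
By continuity, $pr=r\dia p=0$ for $r\in W^\perp$ and $p\in\mA^\bd$.

\begin{theorem}[Theorem 5.2 of \cite{EFG}]\label{regular}
The following conditions on $\mJ$ are equivalent.
\begin{enumerate}
\item $\mJ$ is Arens regular.
\item $W^\perp\subseteq\cZ_1(\mJ^\bd)\cap\cZ_2(\mJ^\bd)$.
\item $\mJ^\bd\cdot\mJ^*$ and $\mJ^*\cdot\mJ^\bd$ lie in the norm closure of $W$.
\item $W^\perp\mJ^\bd=\mJ^\bd\dia W^\perp=\{0\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iv) by the line preceding the theorem. Since $ae=ea=a$ for $a\in\mA$, both $m-m\dia e$ and $n-en$ belong to $W^\perp$ when $m,n\in\mJ^\bd$. So (iv) implies (i) by \eqref{defect}. Finally, (iii) and (iv) are equivalent by \eqref{dual} and the Hahn--Banach theorem.
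\end{proof}

Call $\mJ$ \emph{left faithful} if no nonzero $a\in\mJ$ has $a\mJ=\{0\}$, and \emph{right faithful} if none has $\mJ a=\{0\}$. As in \cite{EFG}, the next proof uses the theorem of Baker, Lau and Pym \cite[Theorem 2.2]{BLP} that $\cZ_1(\mA^\bd)=\mA$ when $\mA$ is, in addition, weakly sequentially complete.

\begin{theorem}[cf.\ Theorem 6.2 of \cite{EFG}]\label{sair}
Let $\mA$ be weakly sequentially complete.
\begin{enumerate}
\item For left faithful $\mJ$, one has $\cZ_1(\mJ^\bd)=\mJ$ exactly when $\mJ^\bd\cdot\mJ^*$ has dense span in $\mJ^*$.
\item For right faithful $\mJ$, one has $\cZ_2(\mJ^\bd)=\mJ$ exactly when $\mJ^*\cdot\mJ^\bd$ has dense span in $\mJ^*$.
\item A left and right faithful $\mJ$ is strongly Arens irregular exactly when $\mJ^\bd\cdot\mJ^*\cdot\mJ^\bd$ has dense span in $\mJ^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{dual}, the annihilators in $\mJ^\bd$ of the three sets are
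\begin{gather*}
L_1=\{r\colon r\mJ^\bd=\{0\}\},\qquad L_2=\{r\colon\mJ^\bd\dia r=\{0\}\},\\
L_3=\{r\colon(\mJ^\bd\dia r)\mJ^\bd=\{0\}\}.
\end{gather*}
If $r\in L_1$, then $r\dia\mJ^\bd=\{0\}$ by continuity, so $L_1\subseteq\cZ_1(\mJ^\bd)$. For left faithful $\mJ$, the equality $\cZ_1(\mJ^\bd)=\mJ$ thus forces $L_1=\{0\}$. Conversely, let $L_1=\{0\}$ and $m\in\cZ_1(\mJ^\bd)$. For $p\in\mA^\bd$ and $n\in\mJ^\bd$, \eqref{mixed} gives
\[
(mp-m\dia p)n=m(pn)-m\dia(pn)=0.
\]
So $mp=m\dia p$, and $m\in\cZ_1(\mA^\bd)\cap\mJ^\bd=\mA\cap\mJ^\bd=\mJ$. This proves (i), and (ii) is (i) for the opposite algebra. For (iii), note that $L_3\supseteq L_1\cup L_2$ by \eqref{mixed}, and that $L_3=\{0\}$ if $L_1=L_2=\{0\}$.
\end{proof}

\begin{remark}
Statement (iii) appears in \cite{EFG} with faithfulness assumed on one side only, but both sides are needed. In the algebra of upper triangular $2\times2$ matrices, the ideal spanned by $e_{11}$ and $e_{12}$ is right faithful and, being finite dimensional, strongly Arens irregular. Yet $e_{12}\in L_1\subseteq L_3$.
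\end{remark}

\section{Concrete examples}

We close with the application to ideals. It extends \cite[Corollary 8.17]{EFG}, as it asks for neither amenability nor an auxiliary group topology.

\begin{corollary}\label{ideals}
If a discrete group $\Gamma$ has an infinite Abelian subgroup, then $A(\Gamma)$ has a closed ideal that is Arens regular and not reflexive.
\end{corollary}

\begin{proof}
By \eqref{transfer}, we only need \"Ulger's theorem that $\mJ=L^1_E(G)$ is Arens regular when $E$ is a Riesz set. It follows from Theorem \ref{regular} in this way. The restriction of $n\in\mJ^\bd$ to $C(G)$ is a measure $b\in M_E(G)=\mJ$. Since $L^\infty(G)\cdot L^1(G)\subseteq C(G)$, we have $n-b\in W^\perp$. Hence $rn=rb=0$ and $n\dia r=br=0$ for all $r\in W^\perp$, which is condition (iv).
\end{proof}

\begin{example}
Theorem \ref{main} and Corollary \ref{ideals} apply to every group with an element of infinite order. They also apply to every infinite locally finite group, since such a group has an infinite Abelian subgroup \cite{HK}. Elementary amenable torsion groups are locally finite \cite{chou}, so all infinite elementary amenable groups are covered.
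\end{example}

\end{document}
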